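\documentclass[a4paper,10pt]{article}
\usepackage[margin=20mm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rset}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{claimnum}{Claim}
\newtheorem{definition}{Definition}

\title{Blocking optimal arborescences and their unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a rooted digraph with costs and nonnegative weights on its arcs, we look for an arc set of minimum weight that meets every minimum cost spanning arborescence. Bern\'ath and Pap solved this problem in time $O(n^3T(n,m))$, where $T(n,m)$ is the time of one minimum $s$--$t$ cut computation on $n$ nodes and $m$ arcs. We give a deterministic algorithm with running time $O(nT(n,m))$. We also settle the complexity of the same problem for disjoint unions of $k$ arborescences. With unit weights it is solvable in polynomial time even if $k$ is part of the input, which answers a question of Bern\'ath and Kir\'aly. With arbitrary weights it is solvable in polynomial time for every fixed $k$, and it is NP-hard if $k$ is part of the input.
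\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a digraph with $n$ nodes and $m$ arcs. An \textbf{arborescence} is an arc set that forms a spanning tree when directions are ignored and in which no two arcs have the same head. Its \textbf{root} is the node that none of its arcs enters. A \textbf{$k$-arborescence} is a union of $k$ arc-disjoint arborescences, and it is \textbf{$r$-rooted} if all of them have root $r$. We study how much of the digraph has to be removed to destroy all the cheapest such structures.

\begin{problem}[Blocking optimal $k$-arborescences]\label{prob:main}
The input is a digraph $D=(V,A)$, a node $r$, a positive integer $k$, costs $c:A\to\Rset$ and weights $w:A\to\Rset_+$. Find a set $H\subseteq A$ that meets every $r$-rooted $k$-arborescence of minimum cost, with $w(H)$ as small as possible.
\end{problem}

The case $k=1$ was raised by Kamiyama \cite{Kam} for unit weights. Bern\'ath and Pap \cite{BP} solved it for arbitrary weights in time $O(n^3T(n,m))$. Here $T(n,m)$ is the time needed to compute a maximum flow, and with it a minimum $s$--$t$ cut. As usual, we assume $T(n,m)\ge m$ and $T(O(n),O(m))=O(T(n,m))$. Our first result saves a factor of $n^2$.

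\begin{theorem}\label{thm:one}
For $k=1$, Problem \ref{prob:main} can be solved deterministically by at most $9n$ minimum cut computations in networks with $O(n)$ nodes and $O(m)$ arcs, and $O(nm)$ further steps. Thus it can be solved in time $O(nT(n,m))$.
\end{theorem}

This gives a strongly polynomial bound of $O(n^2m)$ by \cite{Orlin}, and a bound of $nm^{1+o(1)}$ for polynomially bounded integer weights by \cite{vdB}. The next two results remove the restriction $k=1$.

\begin{theorem}\label{thm:unit}
If $w\equiv1$, then Problem \ref{prob:main} can be solved in polynomial time, with $k$ part of the input.
\end{theorem}

\begin{theorem}\label{thm:weighted}
For rational weights, Problem \ref{prob:main} can be solved in $m^{O(k)}$ times polynomial time. If $k$ is part of the input, then the problem is NP-hard, even for $c\equiv0$.
\end{theorem}

The paper is organized as follows. Section \ref{sec:related} reviews earlier results and the ideas we borrow. Section \ref{sec:variants} replaces the costs by a laminar family. Theorem \ref{thm:one} is proved in Section \ref{sec:one}, and Theorems \ref{thm:unit} and \ref{thm:weighted} in Section \ref{sec:k}. In Section \ref{sec:further} we show what a further speed-up of Theorem \ref{thm:one} would entail.

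\section{Related work}\label{sec:related}

The algorithm of \cite{BP} rests on a ``min-min'' formula, on moving the tails of arcs, and on anchor nodes. We use all three. That algorithm tries every member of a laminar family and every pair of nodes in it. We show that one node of the pair can be taken to be the anchor, and that a single cut computation can choose the member. We know of no earlier improvement of the bound in \cite{BP}.

For general $k$, Bern\'ath and Pap \cite{BP2} treated uniform costs. They gave a polynomial algorithm for unit weights, and one for arbitrary weights and fixed $k$. They also conjectured that the general problem is polynomially solvable. Theorems \ref{thm:unit} and \ref{thm:weighted} confirm this for unit weights and refute it for arbitrary weights, unless P${}={}$NP. Bern\'ath and Kir\'aly \cite{BK} solved the case of arbitrary costs, unit weights and fixed $k$. They asked whether there is a polynomial, or at least a fixed-parameter, algorithm when $k$ is not fixed. Both papers show that the variant without a prescribed root is polynomially equivalent to Problem \ref{prob:main}, so Theorems \ref{thm:unit} and \ref{thm:weighted} apply to that variant too.

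It is shown in \cite{BK} that the optimum has a special structure if it is at least $k$, so the difficulty in Theorem \ref{thm:unit} lies in small optima. In one case of our proof we cut an edge of the tree of B\'ar\'asz, Becker and Frank \cite{BBF}, an idea taken from \cite{BP2}. The algorithm of Theorem \ref{thm:weighted} follows the plan of Karger's minimum cut algorithm \cite{Karger}: first find a tree that meets the optimum in few edges, then search near that tree. The hardness proof adapts Wood's reduction for network interdiction \cite{Wood}.

For matroid union, matroid and polymatroid intersection, Dilworth truncation, submodular minimization and Edmonds' disjoint arborescence theorem we refer to \cite{Sch}.

\section{The problem and its variants}\label{sec:variants}

We assume that there are no loops, that $n\ge2$ and that $m\ge n-1$. We write $A[F]$ for the set of arcs with both ends in $F$, and $A_Z$ for the set of arcs with head in $Z$. The total weight of the arcs of a digraph $G$ entering $Z$ is $\varrho_G(Z)$.

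Let $\cL$ be a laminar family that contains $V$ and all singletons. Its other members, together with $V$, are called \textbf{inner}. The \textbf{children} of an inner member $F$ are the maximal members properly contained in it. They partition $F$, and their number is denoted by $n_F$. Note that $\sum_F(n_F-1)=n-1$.

The \textbf{level} of an arc $e$ is the smallest member containing both of its ends. Let $\tau(e)$ and $\eta(e)$ be the children of this member that contain the tail and the head of $e$, respectively. If $\tau(e)\subsetneq F\in\cL$, then $e\in A[F]$. Let $G_F$ be the undirected graph on the children of $F$ with an edge $\tau(e)\eta(e)$ for each arc $e$ of level $F$.

A $k$-arborescence $B$ is \textbf{tight} if $B\cap A[F]$ is a $k$-arborescence on $F$ for every $F\in\cL$. An arc set meeting all tight $k$-arborescences is a \textbf{$k$-blocker}. The minimum weight of a $k$-blocker is $\gamma_k$, and we put $\gamma=\gamma_1$.

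\begin{problem}\label{prob:lam}
Given $D$, $\cL$, $k$ and $w$, find a $k$-blocker of weight $\gamma_k$.
\end{problem}

Let $\cM_0$ be the direct sum of the graphic matroids of the graphs $G_F$, and let $\cM_1$ be the union of $k$ copies of $\cM_0$. Let $\cM_2$ be the partition matroid that allows at most $k$ arcs with each head. The rank function of $\cM_i$ is $\rk_i$. For $k=1$, a description like the following one appears in \cite{BP}.

\begin{claimnum}\label{cl:matroid}
The tight $k$-arborescences are the common independent sets of $\cM_1$ and $\cM_2$ of size $k(n-1)$. Each of them is a disjoint union of $k$ tight arborescences.
\end{claimnum}

\begin{proof}
Split a tight $k$-arborescence into $k$ arborescences. Each of these has at most $|F|-1$ arcs in $A[F]$, and together they have $k(|F|-1)$. So each is tight and gives a spanning tree of every $G_F$.

Conversely, let $B$ be a common independent set of size $k(n-1)$. It gives $k$ disjoint spanning trees of every $G_F$. Hence $B\cap A[F]$ is a union of $k$ disjoint spanning trees of $F$, with in-degrees at most $k$. Raise these in-degrees to $k$ by adding arcs from a new node; this takes $k$ arcs. Every nonempty $X\subseteq F$ is now entered by at least $k|X|-k(|X|-1)=k$ arcs. Edmonds' theorem gives $k$ disjoint arborescences rooted at the new node. Each uses exactly one new arc, so $B\cap A[F]$ is a $k$-arborescence.
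\end{proof}

\begin{theorem}[Fulkerson \cite{Ful} for $k=1$; see \cite{BK} for general $k$]\label{thm:dual}
If an instance of Problem \ref{prob:main} has an $r$-rooted $k$-arborescence, then one can find in polynomial time a laminar family $\cL$ and disjoint sets $A_0,A_1\subseteq A$ with the following property. An $r$-rooted $k$-arborescence has minimum cost if and only if it is tight, avoids $A_0$ and contains $A_1$. For $k=1$ one can take $A_1=\emptyset$, and $O(nm)$ time suffices.
\end{theorem}

Delete $A_0$ and the arcs entering $r$, so that every $k$-arborescence is $r$-rooted. If $A_1=\emptyset$, we have arrived at Problem \ref{prob:lam}. If $A_1\ne\emptyset$ and $w\equiv1$, then any single arc of $A_1$ is an optimal solution.

In the remaining case, modify each node $v$ that is the head of $j\ge1$ arcs of $A_1$. Add a node $v'$, and redirect the other arcs entering $v$ to $v'$. Add $j$ arcs $vv'$ and $k-j$ arcs $v'v$, all heavier than the original arc set. Put $v'$ into every inner member containing $v$, and add $\{v,v'\}$ and $\{v'\}$ to $\cL$. A tight $k$-arborescence must use all $k$ new arcs and must have in-degree $k$ at $v$, so it uses the $j$ arcs of $A_1$. By Claim \ref{cl:matroid}, the tight $k$-arborescences of the new digraph correspond exactly to the old ones containing $A_1$. An optimal blocker uses no new arc. Therefore it suffices to give algorithms for Problem \ref{prob:lam}.

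\section{Covering tight arborescences}\label{sec:one}

In this section $k=1$.

\subsection{Double cuts and anchor nodes}

For $F\in\cL$ and $Z\subseteq V$ let
\[
M_F(Z)=\{e\in A[F]\cap A_Z:\ \tau(e)\cap Z=\emptyset\},\qquad f_F(Z)=w(M_F(Z)).
\]
These depend only on $Z\cap F$. If $F'\subseteq F$, then $M_{F'}(Z)=M_F(Z)\cap A[F']$. In particular, $f_F(Z)$ is at least the sum of the values $f_{F'}(Z)$ over any collection of disjoint members $F'\subseteq F$.

An \textbf{$\cL$-double cut} is a set $M_F(Z_1)\cup M_F(Z_2)$, where $Z_1,Z_2\subseteq F$ are nonempty and disjoint. Its weight is $f_F(Z_1)+f_F(Z_2)$. For a weighted digraph $G$, let $\mu(G;s,t)$ be the minimum of $\varrho_G(Z_1)+\varrho_G(Z_2)$ over disjoint sets $Z_1\ni s$ and $Z_2\ni t$. Let $\mu(G)$ be the minimum of $\mu(G;s,t)$ over all $s\ne t$.

\begin{theorem}[Bern\'ath and Pap \cite{BP}]\label{thm:BP}\
\begin{enumerate}[(a)]
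\item An arc set is a $1$-blocker if and only if it contains an $\cL$-double cut.
\item Every weighted digraph $G$ with at least two nodes has a node $v$ such that $\varrho_G(Z)\ge\mu(G)/2$ for all nonempty sets $Z$ avoiding $v$.
\item The value $\mu(G;s,t)$ and a pair attaining it can be found by one minimum cut computation in a network of linear size.
\end{enumerate}
\end{theorem}

A \textbf{relocation} of $D$ is a digraph $G$ obtained by moving the tail of each arc $e$ to some node of $\tau(e)$. We identify the arcs of $G$ with those of $D$, so $G[F]$ has arc set $A[F]$. Every arc of $M_F(Z)$ enters $Z$ in $G$, and hence
\begin{equation}\label{eq:reloc}
f_F(Z)\le\varrho_{G[F]}(Z\cap F).
\end{equation}

We choose an \textbf{anchor} $a_F\in F$ for every $F\in\cL$, working upwards from $a_{\{v\}}=v$. Let $D'$ be the relocation in which each arc $e$ has tail $a_{\tau(e)}$. The digraph $D'[F]$ depends only on the anchors of proper subsets of $F$. For an inner member $F$, let $N_F$ be the set of anchors of its children, and put
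\[
\lambda_F(x,y)=\min\{\varrho_{D'[F]}(Z):y\in Z\subseteq F-x\},\qquad
\kappa_F(x)=\min_{y\in N_F-x}\lambda_F(x,y).
\]
Choose $a_F\in N_F$ to maximize $\kappa_F$. Finally, let $\kappa$ be the minimum of $\kappa_F(a_F)$ over all inner members $F$.

\begin{claimnum}\label{cl:tour}
The anchors and $\kappa$ can be found by $3(n-1)$ minimum cut computations.
\end{claimnum}

\begin{proof}
Let $x,y\in N_F$ satisfy $\lambda_F(x,y)\ge\lambda_F(y,x)$. Then $\lambda_F(x,y)\ge\kappa_F(y)$. For any other $z\in N_F$ we have $\lambda_F(x,z)\ge\min\{\lambda_F(x,y),\lambda_F(y,z)\}\ge\kappa_F(y)$. Thus $\kappa_F(x)\ge\kappa_F(y)$, and two cut computations eliminate one candidate. Another $n_F-1$ computations give $\kappa_F(a_F)$.
\end{proof}

A member $F$ is \textbf{bad} for a set $Z$ if $F\cap Z\ne\emptyset$ and $a_F\notin Z$.

\begin{lemma}\label{lem:bad}
\begin{enumerate}[(a)]
\item If no member properly contained in $F$ is bad for $Z$, then $f_F(Z)=\varrho_{D'[F]}(Z\cap F)$.
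\item If $F$ is bad for $Z$, then $f_F(Z)\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), for $e\in A[F]$, the set $\tau(e)$ meets $Z$ exactly when the tail of $e$ in $D'$ lies in $Z$. For (b), take a minimal bad member $K\subseteq F$. It has a child $C$ meeting $Z$, and $a_C\in Z$. By (a), $f_F(Z)\ge f_K(Z)\ge\lambda_K(a_K,a_C)\ge\kappa$.
\end{proof}

\begin{lemma}\label{lem:2kappa}
We have $\gamma\le2\kappa$. A $1$-blocker of weight at most $2\kappa$ can be found by $3(n-1)$ further minimum cut computations.
\end{lemma}

\begin{proof}
Take $F$ with $\kappa_F(a_F)=\kappa$, and let $G=D'[F]$. Let $v\in F$ lie in the child $C$. Since $\kappa_F(a_C)\le\kappa$, some set $Z\subseteq F-a_C$ meeting $N_F$ has $\varrho_G(Z)\le\kappa$. All arcs of $G$ leaving $C$ have tail $a_C$, so the nonempty set $Z-C$ also has in-degree at most $\kappa$, and it avoids $v$. Theorem \ref{thm:BP}(b) now gives $\mu(G)\le2\kappa$. By \eqref{eq:reloc}, $\gamma\le\mu(G)$.

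For each $t\in F-a_F$, compute the inclusionwise smallest set $X_t$ attaining $\lambda_F(a_F,t)$. Among those of in-degree $\kappa$, take a set $X$ of minimum size, and pick $s\in X$. We claim that $\mu(G)$ is attained by a pair that covers $a_F$ or $s$. Given this, it suffices to compute $\mu(G;a_F,t)$ and $\mu(G;s,t)$ for all $t$.

Suppose that an optimal pair $Z_1,Z_2$ avoids $a_F$. By Lemma \ref{lem:bad}(b) and \eqref{eq:reloc}, every nonempty subset of $F-a_F$ has in-degree at least $\kappa$. So both $Z_i$ have in-degree exactly $\kappa$. If $X$ meets $Z_i$, then $\varrho_G(X\cap Z_i)=\kappa$ by submodularity, and the choice of $X$ gives $X\subseteq Z_i$. Hence $X$ is disjoint from one of $Z_1,Z_2$, and forms an optimal pair with it.
\end{proof}

\subsection{The structure of an optimal double cut}

For $t\ne a_V$, let $K_t$ be the smallest member that contains $t$ and whose anchor is not $t$.

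\begin{lemma}\label{lem:struct}
Suppose that $\gamma<2\kappa$. Choose $F,Z_1,Z_2$ giving an $\cL$-double cut of weight $\gamma$, with $F$ minimal and $f_F(Z_1)\le f_F(Z_2)$. Then the following hold.
\begin{enumerate}[(a)]
\item No child of $F$ meets both $Z_1$ and $Z_2$.
\item We have $a_F\in Z_1$ and $\varrho_{D'[F]}(Z_1)=f_F(Z_1)<\kappa$.
\item There is a node $t\in Z_2$ such that $K_t\subseteq F$ is bad for $Z_2$, and every member inside $F$ that is bad for $Z_2$ contains $K_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A child meeting both sets would give an $\cL$-double cut of no larger weight, against the choice of $F$. Since $f_F(Z_1)\le\gamma/2<\kappa$, no member inside $F$ is bad for $Z_1$, and (b) follows from Lemma \ref{lem:bad}. In particular, $F$ is bad for $Z_2$.

Two disjoint members inside $F$ that are bad for $Z_2$ would give $f_F(Z_2)\ge2\kappa$. So these bad members form a chain. Let $K$ be the smallest of them, let $C$ be a child of $K$ meeting $Z_2$, and put $t=a_C\in Z_2$. Each anchor is inherited from a child, so all members inside $C$ that contain $t$ have anchor $t$. Thus $K=K_t$.
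\end{proof}

If $K_t=F$ in this lemma, then Lemma \ref{lem:bad}(a) gives $\gamma=\mu(D'[K_t];a_{K_t},t)$. Otherwise $F$ is one of possibly many members above $K_t$, and we want to search all of them at once.

Let $C$ be a child of $P$ with $a_P\notin C$; there are $n-1$ such members $C$. Put
\[
\beta_C=\min\{\varrho_{D'[P]}(Y):a_P\in Y\subseteq P-C\},
\]
and fix a minimizer $Y_C$. We call $C$ \textbf{active} if $\beta_C<\kappa$. The following observation is the key to the algorithm.

\begin{lemma}\label{lem:avoid}
In the setting of Lemma \ref{lem:struct}, let $C\supseteq K_t$ be an active child of a member $P\subseteq F$. Then $Y_C\cap Z_2=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not, and let $Z'=Z_2-(P-Y_C)$. This set meets $P$ but not $C$. Consider an arc $e\in M_F(Z')$.

If $\tau(e)$ misses $Z_2$, then $e\in M_F(Z_2)-M_{K_t}(Z_2)$, because the head of $e$ is outside $C$.

Otherwise $\tau(e)$ meets $Z_2-Z'\subseteq P$. It misses $Z'$, so it does not contain $P$. Therefore $\tau(e)\subsetneq P$, the arc $e$ lies in $A[P]$, and its head lies in $Y_C$. We check that $a_{\tau(e)}\notin Y_C$. This is clear if $\tau(e)\subseteq C$. If not, then $\tau(e)$ is disjoint from $C$, so it is not bad for $Z_2$, and $a_{\tau(e)}\in Z_2-Z'\subseteq P-Y_C$. Thus $e$ enters $Y_C$ in $D'[P]$.

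Summing over $e$ and using Lemma \ref{lem:bad}(b), we get
\[
f_F(Z')\le f_F(Z_2)-f_{K_t}(Z_2)+\beta_C\le f_F(Z_2)-\kappa+\beta_C<f_F(Z_2).
\]
So $Z_1,Z'$ give an $\cL$-double cut of weight less than $\gamma$, a contradiction.
\end{proof}

\subsection{One minimum cut for all levels}

Fix $t\ne a_V$. Let $C_1\subsetneq\dots\subsetneq C_p$ be the active members containing $K_t$, and assume that $p\ge1$. Let $C_j$ be a child of $P_j$, and put $L_j=P_j-C_j$, $s_j=a_{P_j}\in L_j$ and $\beta_j=\beta_{C_j}$. The sets $L_j$ are pairwise disjoint; let $L$ be their union. Let $D_t$ be the relocation in which $e$ has tail $t$ if $t\in\tau(e)$, and tail $a_{\tau(e)}$ otherwise.

The network $\cN_t$ has nodes $v^1$ for $v\in L$ and $v^2$ for $v\in V$. Its source is $s_1^1$ and its sink is $t^2$. It has the following arcs.
\begin{itemize}
\item Each arc $uv$ of $D_t$ gives an arc $u^2v^2$ of the same weight.
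\item Each arc $uv$ of $D'[P_j]$ with $v\in L_j$ gives an arc of the same weight. This arc is $v^1u^1$ if $u\in L_j$, and $v^1t^2$ if $u\in C_j$.
\item For $v\in L$ there is an arc $v^1v^2$ of infinite capacity.
\item For $1\le j<p$ there is an arc $s_1^1s_{j+1}^1$ of capacity $\beta_j$, and an arc $s_{j+1}^1s_j^1$ of infinite capacity.
\end{itemize}
Write the source side of a cut as $\{v^1:v\in Y\}\cup\{v^2:v\notin X\}$, where $s_1\in Y\subseteq L$ and $t\in X\subseteq V$. The capacity is finite exactly when $X\cap Y=\emptyset$ and $\{j:s_j\in Y\}=\{1,\dots,i\}$ for some $i$. In that case it equals
\begin{equation}\label{eq:cap}
\varrho_{D_t}(X)+\sum_{j=1}^p\varrho_{D'[P_j]}(Y\cap L_j)+\sum_{j=i}^{p-1}\beta_j .
\end{equation}
We associate with such a cut the $\cL$-double cut $M_{P_i}(Y\cap L_i)\cup M_{P_i}(X\cap P_i)$.

\begin{lemma}\label{lem:net}
If $t$ is the node of Lemma \ref{lem:struct} and $K_t\ne F$, then $p\ge1$, and the $\cL$-double cut associated with any minimum cut of $\cN_t$ has weight $\gamma$.
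\end{lemma}

\begin{proof}
By parts (a) and (b) of Lemma \ref{lem:struct}, the child of $F$ containing $K_t$ is active. So $p\ge1$. Let $b=\beta_1+\dots+\beta_{p-1}$.

In any finite cut, the $j$th term of the middle sum of \eqref{eq:cap} is at least $\beta_j$ for $j<i$. By \eqref{eq:reloc}, the capacity is therefore at least $b+f_{P_i}(X)+f_{P_i}(Y\cap L_i)$. This is $b$ plus the weight of the associated $\cL$-double cut. It remains to find a cut of capacity at most $b+\gamma$.

Take $i$ with $P_i=F$, and put
\[
X=Z_2\cup(V-F),\qquad Y=Y_{C_1}\cup\dots\cup Y_{C_{i-1}}\cup Z_1 .
\]
These sets are disjoint by Lemma \ref{lem:avoid}. The capacity of this cut is $b+f_F(Z_1)+\varrho_{D_t}(X)$.

Let $e$ enter $X$ in $D_t$. Its tail lies in $F-Z_2$, so $t\notin\tau(e)$. Hence $\tau(e)\subsetneq F$, $e\in A[F]$, and the tail is $a_{\tau(e)}$. As $\tau(e)$ does not contain $t$, it is not bad for $Z_2$, so it misses $Z_2$. Thus $e\in M_F(Z_2)$. This proves $\varrho_{D_t}(X)\le f_F(Z_2)$, as required.
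\end{proof}

\subsection{The algorithm and its running time}

\noindent\textsf{Algorithm BLOCK\_TIGHT\_ARBORESCENCES}
\begin{enumerate}
\item Compute the anchors, $D'$ and $\kappa$.
\item Record the blocker of Lemma \ref{lem:2kappa}.
\item Compute the numbers $\beta_C$ and mark the active members.
\item For every $t\in V-a_V$, record the $\cL$-double cut given by a pair attaining $\mu(D'[K_t];a_{K_t},t)$.
\item For every $t\in V-a_V$ such that some active member contains $K_t$, record the $\cL$-double cut associated with a minimum cut of $\cN_t$.
\item Return the lightest recorded set.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Every recorded set is a $1$-blocker. If $\gamma=2\kappa$, then Step 2 records an optimal one. Otherwise take $F$ and $t$ from Lemma \ref{lem:struct}. Step 4 records an optimal blocker if $K_t=F$, and Step 5 does so if $K_t\ne F$, by Lemma \ref{lem:net}.

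Steps 1 and 2 each use at most $3(n-1)$ cut computations, and Steps 3, 4 and 5 each use at most $n-1$. Every network has at most $2n$ nodes and $2m+3n$ arcs. The sets $\tau(e)$ can be found in $O(nm)$ time. If the nodes are numbered so that the members of $\cL$ are intervals, then each network can be built, and each recorded set evaluated, in $O(m)$ time.
\end{proof}

\section{Covering tight $k$-arborescences}\label{sec:k}

We assume that a tight $k$-arborescence exists, since otherwise the empty set is a $k$-blocker. In particular $k\le m$.

\subsection{Certificates}

The \textbf{deficiency} $\df(H)$ of $H\subseteq A$ is $k(n-1)$ minus the largest size of a common independent set of $\cM_1$ and $\cM_2$ in $A-H$. By Claim \ref{cl:matroid}, $H$ is a $k$-blocker exactly when $\df(H)\ge1$.

\begin{definition}
A \emph{certificate} $\xi$ consists of a set $Z\subseteq V$ and, for every inner member $F$, a partition $\Pi_F$ of the children of $F$ into \emph{blocks}. An arc $e$ is \emph{cut} if its head is in $Z$, and $\tau(e)$ and $\eta(e)$ lie in different blocks. The set of cut arcs is $J=J(\xi)$. For $F\in\cL$ we put
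\[
q_F=|Z\cap F|-1-\sum_{F'\subseteq F\text{ inner}}(n_{F'}-|\Pi_{F'}|),\qquad q=q(\xi)=q_V .
\]
\end{definition}

We identify a block with the union of its children. For $X\in\Pi_F$, let $J_X=J\cap A[F]\cap A_X$, and let $q_X$ be the sum of $q_C$ over the children $C$ in $X$. Then
\begin{equation}\label{eq:rec}
q_F+1=\sum_{X\in\Pi_F}(q_X+1).
\end{equation}
If a member or a block misses $Z$, then its $q$-value is at most $-1$.

By the matroid intersection theorem, the largest common independent set in $A-H$ has size $\min_Z(\rk_1(A_Z-H)+k|V-Z|)$. By the matroid union theorem, $\rk_1(A_Z-H)$ is the minimum of $|J-H|+k\sum_F(n_F-|\Pi_F|)$ over the partitions. Hence
\begin{equation}\label{eq:def}
\df(H)=\max_\xi\ \bigl(kq(\xi)-|J(\xi)-H|\bigr).
\end{equation}

We use two operations on certificates. Their stated effects follow from \eqref{eq:rec}.
\begin{itemize}
\item To \textbf{drop} a block $X$, remove $X$ from $Z$, and split $X$ and all blocks inside it into single children. This subtracts $q_X+1$ from $q$, and replaces $J$ by $J-A_X$.
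\item To \textbf{restrict} to a collection $\cX\subseteq\Pi_F$, drop the other blocks of $\Pi_F$, add $V-F$ to $Z$, and let $\Pi_{F'}$ consist of one block for every $F'\not\subseteq F$. The new certificate has $q=\sum_{X\in\cX}(q_X+1)-1$ and $J=\bigcup_{X\in\cX}J_X$.
\end{itemize}
Restricting to $\Pi_F$ and applying \eqref{eq:def} with $k=1$ gives the following.

\begin{claimnum}\label{cl:many}
If $q_F\ge1$ for some $F\in\cL$, then $J$ is a $1$-blocker.
\end{claimnum}

\subsection{Unit weights}

Let $w\equiv1$. We keep the notation $\gamma$, $\kappa$, $a_F$ and $D'$ of Section \ref{sec:one}. Put $\phi(\xi)=|J|-kq$, which is nonnegative because $\df(\emptyset)=0$. If $q\ge1$, then by \eqref{eq:def} any $\phi(\xi)+1$ arcs of $J$ form a $k$-blocker. By the same formula,
\[
\gamma_k=g+1,\qquad\text{where } g=\min\{\phi(\xi):q(\xi)\ge1\}.
\]
Call a certificate \textbf{optimal} if it attains this minimum.

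By Claim \ref{cl:matroid}, a $1$-blocker contains at least $k$ arcs of every tight $k$-arborescence. So any $\gamma-k+1$ arcs of a minimum $1$-blocker form a $k$-blocker, and $g\le\gamma-k$. It remains to treat the case of strict inequality.

\begin{lemma}\label{lem:normal}
Suppose that $g<\gamma-k$. Then $g<\gamma/2$. Moreover, there are an optimal certificate, a member $F$ and a partition $Z_1,\dots,Z_p$ of $Z\cap F$ into $p\ge2$ nonempty sets such that
\begin{enumerate}[(a)]
\item every child of $F$ meets at most one $Z_i$;
\item $q_F=p-1$, and $q_K=0$ for every member $K\subsetneq F$ meeting $Z$;
\item $J\cap A[F]=M_F(Z_1)\cup\dots\cup M_F(Z_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an optimal certificate with $|Z|$ minimum. If $q=1$, then $g\ge\gamma-k$ by Claim \ref{cl:many}. So $q\ge2$. Let $F$ be a minimal member with $q_F\ge1$, and let $X$ be a block of $\Pi_{F'}$ for some $F'\subseteq F$. The children in $X$ have $q_C\le0$, so $q_X\le0$. Dropping $X$ therefore keeps $q\ge1$, and it adds $k(q_X+1)-|J\cap A_X|$ to $\phi$.

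If $X$ misses $Z$, then optimality gives $q_X=-1$. If $X$ meets $Z$, then $\phi$ must strictly increase, by the choice of $Z$. This forces $q_X=0$ and $|J\cap A_X|<k$. Every child $C$ in $X$ then has $q_C=0$, and so meets $Z$.

By \eqref{eq:rec}, $q_{F'}+1$ is thus the number of blocks of $\Pi_{F'}$ that meet $Z$. If $F'\subsetneq F$ meets $Z$, there is exactly one such block, and it consists of the children meeting $Z$. For $F$ itself there are $p\ge2$ such blocks $X_1,\dots,X_p$. The sets $Z_i=Z\cap X_i$ satisfy (a)--(c).

Finally, $f_F(Z_i)<k$ for each $i$, so $\gamma\le f_F(Z_1)+f_F(Z_2)<2k$. Hence $g<\gamma-k<\gamma/2$.
\end{proof}

The difficulty is that minimizing $\phi$ without the constraint $q\ge1$ may return a useless certificate. We instead minimize over families in which $|J|\ge\gamma/2$ holds automatically. If $\phi\le g<\gamma/2$ for such a certificate, then $q\ge1$ follows.

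For an inner member $K$ define
\[
\sigma_K(Z)=\rk_1(A_Z-A[K])-k|Z-K| .
\]
This is a submodular function of $Z$, and it does not increase when nodes of $K$ are removed from $Z$. The matroid union theorem gives
\begin{equation}\label{eq:split}
\phi(\xi)\ge|J\cap A[K]|-kq_K+\sigma_K(Z).
\end{equation}
Given $Z$ and the partitions $\Pi_F$ for $F\subseteq K$, the matroid union algorithm finds the other partitions so that equality holds. We call this \textbf{completing} the certificate.

For $S\subseteq K$, let $h_K(S)$ be the minimum of $\sum_i(\varrho_{D'[K]}(S_i)-k)$ over the partitions of $S$ into nonempty sets $S_i$. This is a Dilworth truncation. It is therefore submodular, and its value and a minimizing partition can be computed in polynomial time.

A nonempty node set of a digraph is \textbf{in-solid} if all its nonempty proper subsets have larger in-degree. Every nonempty set contains an in-solid set of no larger in-degree.

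\begin{theorem}[B\'ar\'asz, Becker and Frank \cite{BBF}]\label{thm:BBF}
For any digraph one can find in polynomial time a tree on its node set in which every in-solid set induces a subtree.
\end{theorem}

For each inner member $K$, fix such a tree for $D'[K]$. We solve the following problems, each by one submodular minimization over sets $Z\subseteq V$.
\begin{enumerate}[(I)]
\item For each $t\in K-a_K$, minimize $\varrho_{D'[K]}(Z\cap K)+\sigma_K(Z)$ subject to $t\in Z$ and $a_K\notin Z$.
\item For each partition $K=U\cup U'$ obtained by deleting an edge of the tree, and for each $s\in U$ and $t\in U'$, minimize $k+h_K(Z\cap U)+h_K(Z\cap U')+\sigma_K(Z)$ subject to $s,t\in Z$.
\end{enumerate}

\begin{lemma}\label{lem:sound}
From a feasible set $Z$ of (I) or (II) one can construct in polynomial time a certificate with $|J|\ge\gamma/2$ whose $\phi$-value is at most the objective value of $Z$.
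\end{lemma}

\begin{proof}
Consider (I). For each inner $F\subseteq K$, put the children meeting $Z$ into one block, and let every other child be a block by itself. Then $q_K=0$ and $J\cap A[K]=M_K(Z)$. Complete the certificate. The bound on $\phi$ follows from \eqref{eq:reloc}. Since $K$ is bad for $Z$, Lemmas \ref{lem:bad} and \ref{lem:2kappa} give $|J|\ge\kappa\ge\gamma/2$.

Consider (II). The two values of $h_K$ give a partition $Z_1,\dots,Z_p$ of $Z\cap K$ with $p\ge2$. Let $E$ be the set of arcs of $D'[K]$ that have both ends in the same $Z_i$. For inner $F\subseteq K$, let $\Pi_F$ consist of the components of $G_F$ restricted to the edges in $E$. Then every cut arc in $A[K]$ enters some $Z_i$ in $D'[K]$.

An independent set of $\cM_0$ is a forest in $D'$. Indeed, a cycle would give a closed trail in $G_F$, where $F$ is the smallest member containing the cycle. Hence
\[
\sum_{F\subseteq K}(n_F-|\Pi_F|)=\rk_0(E)\le|Z\cap K|-p,
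\]
that is, $q_K\ge p-1$. After completion, $\phi\le\sum_i\varrho_{D'[K]}(Z_i)-k(p-1)+\sigma_K(Z)$, which is the objective value. Claim \ref{cl:many} gives $|J|\ge\gamma$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $g<\gamma-k$, then one of the problems (I) and (II) has optimum at most $g$.
\end{lemma}

\begin{proof}
Take the certificate and the member $F$ of Lemma \ref{lem:normal}. Suppose first that some member $K\subsetneq F$ is bad for $Z$, and choose $K$ minimal. Then $q_K=0$, and $|J\cap A[K]|=f_K(Z)=\varrho_{D'[K]}(Z\cap K)$ by Lemma \ref{lem:bad}(a). By \eqref{eq:split}, $Z$ has value at most $g$ in (I), for any $t\in Z\cap K$.

Otherwise, by Lemma \ref{lem:normal}(a), no member properly contained in $F$ is bad for any $Z_i$. So \eqref{eq:split} gives
\[
g\ge k+\sum_{i=1}^p\bigl(\varrho_{D'[F]}(Z_i)-k\bigr)+\sigma_F(Z).
\]
Replace each $Z_i$ by an in-solid subset of no larger in-degree, and shrink $Z$ accordingly. The right-hand side does not increase. The sets $Z_i$ are now disjoint subtrees. Delete the first edge of the shortest tree path from $Z_1$ to $Z_2$. This separates $Z_1$ from $Z_2$ and splits no $Z_i$. Hence $Z$ has value at most $g$ in the corresponding problem (II), with $K=F$, $s\in Z_1$ and $t\in Z_2$.
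\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Record $\gamma-k+1$ arcs of a minimum $1$-blocker. Solve the polynomially many problems (I) and (II), and turn the minimizers into certificates by Lemma \ref{lem:sound}. For each certificate with $q\ge1$, record $\phi+1$ arcs of $J$. All recorded sets are $k$-blockers, and we return a smallest one.

If $g=\gamma-k$, the first recorded set is optimal. Otherwise Lemmas \ref{lem:normal}--\ref{lem:complete} show that one of our certificates satisfies $|J|-kq\le g<\gamma/2\le|J|$. It has $q\ge1$, and so yields a $k$-blocker of size at most $g+1$.
\end{proof}

\subsection{Arbitrary weights}

We first test whether the arcs of weight zero form a $k$-blocker. So we may assume that $\gamma_k>0$.

\begin{lemma}\label{lem:disjoint}
Every $H\subseteq A$ contains $\lceil\df(H)/(2k)\rceil$ pairwise disjoint $k$-blockers. Consequently $\df(H)\le2k\,w(H)/\gamma_k$.
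\end{lemma}

\begin{proof}
For a certificate, put $\psi_F=|(J\cap A[F])-H|-kq_F$ for members, and $\psi_X=|J_X-H|-kq_X$ for blocks. Then $\psi_X$ is at least the sum of $\psi_C$ over the children in $X$. By \eqref{eq:rec},
\[
k-\psi_F=\sum_{X\in\Pi_F}(k-\psi_X).
\]
Start from a certificate with $\psi_V=-\df(H)$, which exists by \eqref{eq:def}.

If $\psi_V<0$, take a minimal member $F$ with $\psi_F<0$. It is inner, since singletons have $\psi\in\{0,k\}$. Each term of the sum above is at most $k$, and the sum exceeds $k$. So there is a collection $\cX\subseteq\Pi_F$ with
\[
k<\sum_{X\in\cX}(k-\psi_X)\le2k .
\]
Restricting to $\cX$ gives a certificate with $|J-H|<kq$. Therefore $H\cap\bigcup_{X\in\cX}J_X$ is a $k$-blocker.

Now drop the blocks of $\cX$ from the unrestricted certificate. This increases $\psi_V$ by at most $2k$. It removes the blocker just found from $J$, and adds nothing to $J$. Hence the step can be performed $\lceil\df(H)/(2k)\rceil$ times, and the blockers obtained are disjoint.
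\end{proof}

\begin{lemma}\label{lem:pack}
One can find in polynomial time a list of tight $k$-arborescences such that every $k$-blocker of weight $\gamma_k$ meets one of them in at most $2k$ arcs.
\end{lemma}

\begin{proof}
Let $Q$ be the convex hull of the incidence vectors of tight $k$-arborescences, and put $\theta_0=2k/\gamma_k$. Consider the vectors $x\le\theta_0w$ that lie in the independence polytopes of both $\cM_1$ and $\cM_2$. By the polymatroid intersection theorem, the maximum of $x(A)$ over these vectors is
\[
\min_{H\subseteq A}\ \bigl(\theta_0w(H)+k(n-1)-\df(H)\bigr).
\]
By Lemma \ref{lem:disjoint} this equals $k(n-1)$. The matroid intersection polytope is integral, so Claim \ref{cl:matroid} shows that some $x\in Q$ satisfies $x\le\theta_0w$.

Minimize $\theta$ subject to $x\in Q$ and $x\le\theta w$, and write the optimal $x$ as a convex combination of at most $m+1$ vertices of $Q$. Both steps take polynomial time \cite{GLS}. These vertices form the list. If $w(H)=\gamma_k$, then $x(H)\le\theta_0\gamma_k=2k$, and the lemma follows by averaging.
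\end{proof}

\begin{lemma}\label{lem:near}
Given a tight $k$-arborescence $B$ and an integer $d\ge1$, one can find in time $m^{O(d)}$ a $k$-blocker that is no heavier than any $k$-blocker $H$ with $|H\cap B|\le d$.
\end{lemma}

\begin{proof}
Let $\ell=|B|=k(n-1)$. Enumerate the triples $(I,S_1,S_2)$ such that $I\subseteq B$, $S_i\subseteq A-I$, the set $I\cup S_i$ is independent in $\cM_i$ for $i=1,2$, and
\[
|B-I|\le2d,\qquad |I|+|S_1|+|S_2|<\ell .
\]
There are $m^{O(d)}$ of them. For a partition $I=I_1\cup I_2$, let $H(I_1,I_2)$ be the set of arcs spanned neither by $I_1\cup S_1$ in $\cM_1$ nor by $I_2\cup S_2$ in $\cM_2$. A common independent set avoiding it has at most $|I|+|S_1|+|S_2|$ elements, so $H(I_1,I_2)$ is a $k$-blocker.

For a fixed triple, the best partition is found by one minimum cut. Take two new elements $s$ and $t$. Suppose that $I\cup S_i$ spans $e$ in $\cM_i$. Then it has a unique minimal subset spanning $e$; let $R_i(e)$ be the intersection of this subset with $I$. If $e$ is not spanned, put $R_1(e)=\{s\}$ or $R_2(e)=\{t\}$, respectively. Now $e\in H(I_1,I_2)$ exactly when $R_1(e)$ meets $I_2+s$ and $R_2(e)$ meets $I_1+t$.

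Build a network on $I+s+t$ with two further nodes $e',e''$ for each $e\in A$. Add an arc $e'e''$ of capacity $w(e)$, and arcs of infinite capacity from $R_1(e)$ to $e'$ and from $e''$ to $R_2(e)$. The cheapest cut with $I_2+s$ on the source side and $I_1+t$ on the sink side has capacity $w(H(I_1,I_2))$.

It remains to show that every $k$-blocker $H$ with $|H\cap B|\le d$ contains one of these sets. By the matroid intersection theorem, there is a partition $A-H=U_1\cup U_2$ with $\rk_1(U_1)+\rk_2(U_2)<\ell$. Extend $B\cap U_i$ to a basis $E_i$ of $U_i$ in $\cM_i$. Since $|B-H|\ge\ell-d$, we have $|E_1-B|+|E_2-B|<d$. Extend $E_i$ to a basis $B_i$ of $E_i\cup B$ in $\cM_i$. Then $|B_i|\ge|B|$, so $|B-B_i|\le|E_i-B|$. Put
\[
I=(B\cap B_1\cap B_2)-H,\qquad I_i=I\cap U_i,\qquad S_i=E_i-I .
\]
Then $|B-I|\le2d$, $I\cup S_i\subseteq B_i$ and $I_i\cup S_i=E_i$. So this triple is enumerated, and $H(I_1,I_2)\subseteq H$.
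\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
For the algorithm, apply Lemma \ref{lem:near} with $d=2k$ to each member of the list in Lemma \ref{lem:pack}, and return the lightest result.

For the hardness, we reduce from the problem of deciding whether a graph $(U,E)$ has a clique of size $p\ge4$. Put $k=p+1$ and $c\equiv0$, and take the node set $U\cup E\cup\{r,t\}$. For each $e\in E$ add an arc $et$ of weight $1$. Add the following \emph{heavy} arcs of weight $|E|+1$: one arc $ru$ for each $u\in U$, $k$ arcs $ue$ whenever $u$ is an end of $e$, and $k$ arcs $tv$ for each $v\in U\cup E$. By Edmonds' theorem, $H$ is feasible exactly when some nonempty set $X$ avoiding $r$ is entered by at most $p$ arcs outside $H$. We claim that a feasible set of weight at most $|E|-\binom p2$ exists if and only if there is a clique of size $p$.

Given a clique, let $X$ consist of $t$ and the nodes and edges of the clique, and let $H=\{et:e\notin X\}$. Conversely, a set $H$ of such weight has no heavy arc. So the corresponding $X$ contains $t$, and it contains both ends of each of its edges. Let $p'=|X\cap U|$. Then $p'\le p$ and
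\[
|E|-\tbinom p2\ge w(H)\ge|E|-|X\cap E|-(p-p'),\qquad |X\cap E|\le\tbinom{p'}2 .
\]
As $p\ge4$, this forces $p'=p$ and $|X\cap E|=\binom p2$.
\end{proof}

\section{Further notes}\label{sec:further}

The last reduction has $k=p+1$, so the weighted problem is W[1]-hard with parameter $k$. Thus $k$ cannot be removed from the exponent in Theorem \ref{thm:weighted} unless FPT${}={}$W[1].

We do not prove that the factor $n$ in Theorem \ref{thm:one} is necessary. We can show that any improvement would carry over to the \textbf{directed Steiner cut problem}. In this problem we are given a weighted digraph $G$, a source $s$ and a nonempty set $S$ of terminals not containing $s$. The task is to compute $\min_{t\in S}\lambda(s,t)$, where $\lambda(s,t)$ is the maximum flow value from $s$ to $t$.

\begin{claimnum}
The directed Steiner cut problem reduces in linear time to Problem \ref{prob:main} with $k=1$, with one extra node and at most $2n$ extra arcs.
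\end{claimnum}

\begin{proof}
Let $\bar G$ be the reverse of $G$, and let $W$ exceed its total weight. For each $v\ne s$ add an arc $sv$, of weight $3W-\varrho_{\bar G}(v)$ if $v\in S$ and of weight $4W$ otherwise. Call the result $G'$. A nonempty set avoiding $s$ has in-degree $3W$ if it is a single terminal, and at least $4W$ otherwise. No new arc enters a set containing $s$. Hence $\mu(G')=3W+\min_{t\in S}\lambda(s,t)$.

By Theorem \ref{thm:BP}(a), $\mu(G')$ is the least weight of a set meeting all arborescences of $G'$. Give the arcs of $G'$ cost $0$, and add a root $r$ with an arc of cost $1$ and weight $4W$ to every node. The resulting instance of Problem \ref{prob:main} has optimum $\mu(G')$.
\end{proof}

When all nodes other than $s$ are terminals, Fleischmann, Li, Saranurak and Wang \cite{FLSW} recently gave an almost-linear algorithm. For arbitrary terminals and weights we know of no method that is polynomially faster than one flow computation per terminal. The polyhedral description asked for in \cite{BP} also remains open.

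\end{document}
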